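\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{note}{Note}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\heading}[1]{\bigskip\begin{center}\textbf{#1}\end{center}\smallskip}

\title{Trees on cyclic billiard tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Tree Conjecture for tiling billiards in cyclic quadrilateral tilings: the vertices and edges enclosed by a periodic trajectory always form a tree. This was known for triangle tilings by a theorem of Paris-Romaskevich. We also prove two stronger forms of the conjecture, the Flower Conjecture and the Density property, the latter of which covers escaping trajectories as well. The proofs apply to every cyclic polygon, with any number of sides. In the second part we give the complete list of the trees that occur, and deduce that a periodic trajectory in a cyclic quadrilateral tiling has a square symbolic code exactly when its period is $2$ modulo $4$. Finally, we show that cyclicity cannot be dropped: the tree property fails for some convex quadrilaterals arbitrarily close to a cyclic one.
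\end{abstract}

\maketitle

\heading{Introduction and overview of results.}

In a \textbf{tiling billiard}, a particle travels along straight segments inside the tiles of a polygonal tiling. When it meets an edge it passes into the next tile, and leaves along the mirror image, with respect to that edge, of the ray along which it came. This is refraction with coefficient $-1$. Such systems were introduced by Davis, DiPietro, Rustad and St Laurent \cite{DDRS}, and \cite{PR3} is a recent survey.

Every triangle and every quadrilateral tiles the plane by half-turns about the midpoints of its sides. If the tile is \textbf{cyclic}, that is, inscribed in a circle, then periodic trajectories are simple closed curves and persist under perturbation. They can be very long and intricate, and yet in experiments they never surround a whole tile. In this work we explain this phenomenon and describe the curves that appear. The next section recalls what is known and states our results.

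\section{Symbolic dynamics in cyclic tilings.}\label{sec:intro}

\subsection{The tilings.}\label{subs:tilings}
Let $P$ be a strictly convex $n$-gon, $n\geq 3$, with sides labelled $1,\dots,n$ counterclockwise. Glue each side of $P$ by a translation to the corresponding side of $-P$. This gives a closed surface $M$. Its universal cover $\Pi$ is tiled by copies of $P$ and $-P$, and we call this the \textbf{$P$-tiling}.

For $n=3,4$ the surface $M$ is a flat torus, and $\Pi$ is the Euclidean plane with the usual triangle or quadrilateral tiling. For $n\geq5$, $\Pi$ is a topological plane whose flat metric has cone angles greater than $2\pi$ at the vertices. In all cases $\Pi$ is nonpositively curved, so the tiles are embedded convex sets and the graph $\Lambda=(V,E)$ of the tiling has no loops or multiple edges. The reader may keep $n=4$ in mind throughout.

A \textbf{trajectory} is a complete billiard trajectory in $\Pi$ that avoids the vertices. It is \textbf{periodic} if it closes up in $\Pi$. In that case its \textbf{symbolic code} is the cyclic word formed by the labels of the edges crossed during one turn, and its \textbf{period} is the length of this word.

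\subsection{Known results.}
Baird-Smith, Davis, Fromm and Iyer \cite{BDFI} discovered that a triangle tiling can be folded into a disk so that each trajectory goes into one chord. They conjectured that a periodic trajectory always encloses a tree, and proved it for obtuse triangles. Paris-Romaskevich proved it for all triangles \cite[Theorem 3]{PR1}. The following extension is stated in \cite[\S7.4]{HPR} and in \cite[Conjecture 3]{PR1}.

\begin{conjecture}[Tree Conjecture for cyclic quadrilaterals]\label{conj:tree}
In a cyclic quadrilateral tiling, the vertices and edges enclosed by a periodic trajectory form a tree.
\end{conjecture}

The proof for triangles relies on the central symmetry of the tiling about each vertex and on the fact that every periodic code is a square. Quadrilateral tilings have neither property.

Call a \textbf{petal} a billiard path that leaves a vertex $v$ and returns to $v$ without meeting a vertex in between. In \cite{PR1}, Conjecture \ref{conj:tree} is reduced to a statement on the shape of petals, the Flower Conjecture. The best result towards it that we know of is in \cite[\S4.3]{PR2}. It treats the case of two petals at the same vertex, using a connection with Novikov's problem.

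\subsection{The Tree Conjecture and its stronger forms.}
Our main result is the following.

\begin{theorem}\label{thm:tree}
Let $P$ be any cyclic polygon and let $\delta$ be a periodic trajectory in the $P$-tiling. Then the vertices and edges enclosed by $\delta$ form a tree, and $\delta$ crosses every tile that meets the domain it bounds. In particular, Conjecture \ref{conj:tree} holds.
\end{theorem}

\begin{theorem}[Flower Conjecture]\label{thm:flower}
Let $P$ be any cyclic polygon and let $\gamma$ be a petal at $v$. Then the first and the last tile crossed by $\gamma$ share an edge at $v$, and $\gamma$ encloses this edge.
\end{theorem}

When $P$ is cyclic, any trajectory $\delta$, periodic or not, divides $\Pi$ into two open \textbf{sides}. The \textbf{bank} $G^\Omega$ of a side $\Omega$ is the graph formed by those vertices and edges of the tiles crossed by $\delta$ that are contained in $\Omega$.

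\begin{theorem}[Density property]\label{thm:density}
Let $P$ be any cyclic polygon and let $\delta$ be any trajectory in the $P$-tiling. Then the following holds.
\begin{itemize}
\item[1.] Both banks of $\delta$ are induced subgraphs of $\Lambda$.
\item[2.] If $\delta$ is not periodic, both banks are trees.
\item[3.] If $\delta$ is periodic, the inner bank is a tree, and the outer bank is connected and has exactly one cycle.
\end{itemize}
\end{theorem}

For triangles this is stated, with a sketch of proof, in \cite[\S11.2]{PR1}. For quadrilaterals it is Conjecture 4 of that paper.\footnote{In \cite{PR1} the two graphs are spanned by the endpoints of the crossed edges. For triangles these are all the vertices of the crossed tiles, so the definitions agree. For quadrilaterals one has to keep all the vertices of the crossed tiles, since otherwise the outer graph of a trajectory of period $4$ would consist of four isolated points.}

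The three theorems come from one idea. After folding, the vertices of a bank lie on an arc of the circle, which gives each of them a height. Given a cycle, we take its partial sums in the order of height, separately for each label. The result turns out to be a divergence-free flow. If the flow cannot escape to infinity, it is a new cycle with the same bottom and a lower top, and this cannot be repeated forever.

\subsection{Complete list of trees.}
Let $\m=(m_1,\dots,m_n)$ be nonnegative integers and put $N:=1+m_1+\dots+m_n$. If $n$ is even, assume that $2m_i\leq N$ for all $i$. Define a graph $R(\m)$ on the vertex set $\{1,\dots,N\}$, with $m_i$ edges of label $i$, as follows.
\begin{itemize}
\item If $n$ is odd, the edges of label $i$ are the directed edges $k\to k+N-m_i$, for $1\le k\le m_i$.
\item If $n$ is even, take the block of the first $2m_i$ vertices when $i$ is odd, and of the last $2m_i$ vertices when $i$ is even. The edges of label $i$ join the vertices that are symmetric about the middle of this block.
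\end{itemize}
We direct each edge of $\Lambda$ so that the adjacent copy of $P$ is on its left. Isomorphisms in the next statement preserve labels, and also directions if $n$ is odd.

\begin{theorem}\label{thm:list}
Fix $n\geq 3$. Up to isomorphism, the trees enclosed by periodic trajectories in the tilings by cyclic $n$-gons are exactly those graphs $R(\m)$ that are connected.
\end{theorem}

In a triangle tiling every period is $2$ modulo $4$ and every periodic code is a square \cite{PR1}. Here is the counterpart for quadrilaterals.

\begin{corollary}\label{cor:square}
Let $\delta$ be a periodic trajectory in a cyclic quadrilateral tiling.
\begin{itemize}
\item[1.] Up to reversal, the code of $\delta$ is determined by the numbers of occurrences of the four letters.
\item[2.] The code is a square if and only if the period is $2$ modulo $4$. In this case the enclosed tree is symmetric about the midpoint of one of its edges.
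\end{itemize}
\end{corollary}

Finally, the only hypothesis of Theorem \ref{thm:tree} cannot be removed.

\begin{theorem}\label{thm:counter}
There are convex quadrilaterals $P$, arbitrarily close to a fixed cyclic one, such that the $P$-tiling has a simple periodic trajectory of period $10$ enclosing two whole tiles.
\end{theorem}

\section{Plan of the paper.}
Part I contains the proofs of Theorems \ref{thm:tree}--\ref{thm:density}. Section \ref{sec:folding} recalls the folding, and Section \ref{sec:sums} gives the main argument, which is applied in Sections \ref{sec:tree} and \ref{sec:density}. In Part II we prove Theorem \ref{thm:list} and its corollary. In Part III we prove Theorem \ref{thm:counter}, and show that two other natural extensions of the Tree Conjecture are false.

\heading{Part I.-- Trees, flowers and banks}

In Parts I and II the polygon $P$ is cyclic.

\section{Folding and heights.}\label{sec:folding}

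\subsection{The graph of the tiling.}
We write $e^-$ and $e^+$ for the tail and the head of an edge $e$. The boundary of each tile is a directed cycle that carries each label once. Two vertices are in the same \textbf{class} if they project to the same point of $M$. The gluing gives the following description.
\begin{itemize}
\item If $n$ is odd, there is one class. Each vertex has one outgoing and one incoming edge of each label.
\item If $n$ is even, there are two classes, and each vertex has one edge of each label. Edges with odd labels go from the first class to the second, and edges with even labels go from the second class to the first.
\end{itemize}
Going clockwise around a vertex, the label increases by $1$ modulo $n$ from one edge to the next.

\subsection{Folding.}
This construction is due to \cite{BDFI} for triangles; see \cite{HPR,PR1} for quadrilaterals. Let $l_i>0$ be the length of the arc of the circumcircle cut off by side $i$, and identify the circumcircle with $\R/\ell\Z$, where $\ell=l_1+\dots+l_n$. Since $\Pi$ is simply connected and the $l_i$ add up to $\ell$ around each tile, there is a map $\phi:V\to\R/\ell\Z$ with
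\[
\phi(e^+)-\phi(e^-)=l_i\qquad\text{for each edge $e$ of label $i$.}
\]
It extends to a map $\F$ from $\Pi$ to the disk which is an isometry on each tile. This map preserves orientation on the copies of $P$ and reverses it on the copies of $-P$, so it folds $\Pi$ along every edge.

By the refraction law, a trajectory $\delta$ is mapped into a single chord $\chi$. The set $\F^{-1}(\chi)$ meets each tile in at most one segment, and $\delta$ is one of its components. Hence $\delta$ is either a simple closed curve or a simple curve going to infinity in both directions. In both cases it has two sides.

\subsection{The graph of an arc.}
Let $J$ be an open arc of length $L<\ell$, identified with $(0,L)$ in the positive direction. Put $V_J:=\phi^{-1}(J)$. The \textbf{height} $h(v)\in(0,L)$ of $v\in V_J$ is the coordinate of $\phi(v)$. A tile is \textbf{full} if all its vertices belong to $V_J$.

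If an edge $e$ of label $i$ has both ends in $V_J$, then $h(e^+)-h(e^-)$ equals $l_i$ or $l_i-\ell$. We call $e$ \textbf{ascending} in the first case and \textbf{descending} in the second. Let $\Gamma_J$ be the graph formed by $V_J$ and the ascending edges. For an edge $e$ of label $i$ we have
\begin{equation}\label{eq:edges}
\begin{aligned}
&\text{if } e^-\in V_J:&\quad e\in\Gamma_J&\iff h(e^-)<L-l_i,\\
&\text{if } e^+\in V_J:&\quad e\in\Gamma_J&\iff h(e^+)>l_i.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:descending}
Let $e$ be a descending edge. Then both tiles adjacent to $e$ are full, and their other edges form two distinct directed paths in $\Gamma_J$ from $e^+$ to $e^-$.
\end{lemma}

\begin{proof}
Let $i$ be the label of $e$. In each of the two tiles, the other edges form a directed path from $e^+$ to $e^-$. Along this path $\phi$ advances by positive steps whose sum is $\ell-l_i=h(e^-)-h(e^+)$. So $\phi$ stays in $J$ and each step is ascending. The paths are distinct because they begin with the labels $i+1$ and $i-1$.
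\end{proof}

\begin{lemma}\label{lem:bank}
Let $\Omega$ be a side of a trajectory $\delta$ that folds into a chord $\chi$. For one of the two open arcs $J$ cut off by $\chi$, the bank $G^\Omega$ is a connected subgraph of $\Gamma_J$. Moreover, $\delta$ meets no full tile and no edge with both ends in $V_J$.
\end{lemma}

\begin{proof}
In a crossed tile, $\delta$ separates the vertices that fold into one arc from those that fold into the other. This gives the last statement. The part of $G^\Omega$ coming from one crossed tile is a path, possibly reduced to a vertex, whose vertices fold into one arc. The paths of two consecutive tiles share an endpoint of the edge crossed between them. So $G^\Omega$ is connected and the arc is always the same. The edges of $G^\Omega$ belong to tiles that are not full, so they are ascending by Lemma \ref{lem:descending}.
\end{proof}

\begin{note}
For $n=3$, the graph $\Gamma_J$ is the adjacency graph of a thin arithmetic discrete plane $\{x\in\Z^3: 0<\mu+l_1x_1+l_2x_2+l_3x_3<L\}$. Trees are known to appear in such planes at the critical thickness, for special normal vectors; see \cite{BJJP,DPV}. We do not use these results.
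\end{note}

\subsection{Breaking ties.}
Distinct vertices may have the same height, so we refine the order of heights. Let $H=\pi_1(M)$ be the deck group, and fix a total order on $H$ that is invariant under right multiplication. For $n=3,4$ take the lexicographic order on $H=\Z^2$. In general such an order exists because the fundamental group of a closed orientable surface is orderable \cite{CR}.

Choose a base vertex $o$ in each class. Each vertex of this class is $go$ for a unique $g\in H$. We order the vertices of $V_J$ in one class by comparing the pairs $(h(go),g)$ lexicographically, and denote this order by $\prec$.

Passing from the tail to the head of an ascending edge of label $i$ adds $l_i$ to the height and multiplies $g$ on the right by an element depending only on $i$. So for two edges $e,f$ of $\Gamma_J$ with the same label,
\begin{equation}\label{eq:order}
f^-\prec e^-\iff f^+\prec e^+ .
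\end{equation}
In this case we write $f\prec e$. We only use $\prec$ to compare vertices of the same class and edges of the same label.

\section{Partial sums of a cycle.}\label{sec:sums}

The \textbf{divergence} of an integer function $z$ on the edges of $\Gamma_J$ is
\[
\partial z(v):=\sum_{e^+=v}z(e)-\sum_{e^-=v}z(e).
\]
If $z$ has finite support, then $\sum_v\partial z(v)=0$. A \textbf{circulation} is a function $z$ with finite support and $\partial z=0$. Every cycle of $\Gamma_J$, directed or not, gives a circulation with values $\pm1$ on its edges.

\begin{lemma}\label{lem:balance}
For each circulation $z$ and each $i$, the sum of $z$ over the edges of label $i$ is zero.
\end{lemma}

\begin{proof}
Since $\Pi$ is simply connected, $z$ is an integer combination of boundaries of tiles. Each of these carries each label once, so the sum in question has a value $s$ independent of $i$. All the edges of $\Gamma_J$ are ascending, and therefore
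\[
0=\sum_v h(v)\,\partial z(v)=\sum_e z(e)\bigl(h(e^+)-h(e^-)\bigr)=s\,(l_1+\dots+l_n).\qedhere
\]
\end{proof}

For a circulation $z$ and an edge $e$ of $\Gamma_J$, put
\[
\Phi z(e):=\sum_{f\preceq e}z(f).
\]
The sum runs over edges with the same label as $e$. The support of $\Phi z$ may be infinite.

\begin{lemma}\label{lem:flow}
For each circulation $z$ we have $\partial(\Phi z)=0$.
\end{lemma}

\begin{proof}
Fix $v\in V_J$ and let $W:=\{u\in V_J: u\preceq v\}$.

Let $e$ be an edge of $\Lambda$ with tail $v$ and label $i$. Consider the sum of $z(f)$ over the edges $f$ of $\Gamma_J$ with label $i$ and tail in $W$. If $e\in\Gamma_J$, this sum is $\Phi z(e)$. If $e\notin\Gamma_J$, then $h(v)\geq L-l_i$. By \eqref{eq:edges} the sum then runs over all the edges of $\Gamma_J$ of label $i$, and it vanishes by Lemma \ref{lem:balance}.

Now let $e$ be an edge of $\Lambda$ with head $v$ and label $i$, and consider the sum of $z(f)$ over the edges of $\Gamma_J$ with label $i$ and head in $W$. If $e\in\Gamma_J$, it is $\Phi z(e)$ by \eqref{eq:order}. If $e\notin\Gamma_J$, then $h(v)\leq l_i$, and the sum is empty by \eqref{eq:edges}.

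All the vertices of $W$ have the same outgoing and incoming labels in $\Lambda$ as $v$. Adding up, we get $\partial(\Phi z)(v)=\sum_{u\in W}\partial z(u)=0$.
\end{proof}

An \textbf{exit} of a subgraph $K\subset\Gamma_J$ is a vertex of $K$ incident to an edge of $\Gamma_J$ that is not in $K$.

\begin{proposition}\label{prop:key}
Let $K$ be a finite subgraph of $\Gamma_J$. Suppose that $K$ has at most one exit, or that it has exactly two exits and they are joined by an edge $e_0$ of $K$. Then $K$ has no cycle.
\end{proposition}

\begin{proof}
Suppose that $K$ has a cycle. The edges of $\Gamma_J$ with a given label form disjoint paths along which the height increases, so the cycle uses at least two labels. Fix one of them, $i$, different from the label of $e_0$ if there are two exits.

Consider the circulations supported in $K$ whose support contains an edge of label $i$. Choose one, $z$, for which the greatest edge $f$ of label $i$ in the support is as small as possible. This is possible because $K$ is finite.

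Let $y$ be equal to $\Phi z$ on $K$ and to zero elsewhere. By Lemma \ref{lem:flow}, $\partial y$ vanishes outside the exits, and its values add up to zero. So $y$ is a circulation if there is at most one exit. If there are two, $y$ becomes a circulation after a change of the single value $y(e_0)$, which does not affect the edges of label $i$.

On the least edge of label $i$ in the support of $z$, we have $y=z\neq0$. On $f$ and on all greater edges, $y=0$ by Lemma \ref{lem:balance}. This contradicts the choice of $z$.
\end{proof}

\section{The Tree Conjecture and the Flower Conjecture.}\label{sec:tree}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Let $\Omega$ be the bounded side of $\delta$, and let $J$ be the arc given by Lemma \ref{lem:bank}. Let $K$ be the part of $\Gamma_J$ contained in $\Omega$. It is finite, and it has no exit since $\delta$ does not meet $\Gamma_J$. By Proposition \ref{prop:key} it has no cycle. Hence its connected subgraph $G^\Omega$ is a tree.

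Let $U$ be the set of tiles that meet $\Omega$ and are not crossed. These tiles lie in $\Omega$, so $U$ is finite. Suppose that $U\neq\emptyset$. The edges that border exactly one tile of $U$ form a nonempty finite graph with all degrees even, which therefore has a cycle. Each of these edges lies in $\Omega$ and borders a crossed tile, so this cycle lies in $G^\Omega$. This is a contradiction.

So every tile meeting $\Omega$ is crossed, and the graph enclosed by $\delta$ is the tree $G^\Omega$.
\end{proof}

\begin{remark}\label{rem:component}
The proof shows that $K=G^\Omega$. Thus the enclosed tree is a whole component of $\Gamma_J$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:flower}]
The petal $\gamma$ folds into a chord $\chi$ with endpoint $\phi(v)$. As before, it crosses each tile at most once and is a simple closed curve. Let $\Omega$ be the open domain it bounds. In the first crossed tile, exactly one of the two edges at $v$ lies in $\overline\Omega$. Call it $e$, and define $e'$ in the same way in the last tile. We have to show that $e=e'$.

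No vertex of a crossed tile, other than $v$, folds to an endpoint of $\chi$, since such a vertex would lie on $\gamma$. As in Lemma \ref{lem:bank}, the vertices and edges of the crossed tiles that are contained in $\Omega$ form a connected graph $G$, whose vertices fold into one open arc cut off by $\chi$. The vertices of the crossed tiles outside $\overline\Omega$ fold into the other open arc.

Extend the first arc slightly beyond $\phi(v)$, to an open arc $J$ for which these finitely many outer vertices are still outside $V_J$. Then no crossed tile is full, so $G\cup e\cup e'\subset\Gamma_J$ by Lemma \ref{lem:descending}. No edge of $\Gamma_J$ is crossed by $\gamma$, so the part of $\Gamma_J$ contained in $\overline\Omega$ has no exit except possibly $v$. By Proposition \ref{prop:key} it has no cycle. Both $e$ and $e'$ join $v$ to the connected graph $G$, and hence $e=e'$.
\end{proof}

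\section{The Density property.}\label{sec:density}

Let $\Omega$ be an unbounded side of a trajectory $\delta$, and let $J$ be the arc given by Lemma \ref{lem:bank}. Each vertex of $G^\Omega$ can be joined to $\delta$ by a \textbf{spoke}, a segment that lies in the interior of a crossed tile apart from its initial vertex.

\begin{lemma}\label{lem:enclose}
Every simple cycle $C$ of $\Lambda$ whose vertices all belong to $G^\Omega$ encloses $\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bank}, $C$ does not meet $\delta$. Suppose that the closed disk $D$ bounded by $C$ does not contain $\delta$. Then $D\subset\Omega$.

\smallskip
\textbf{Step 1.} \emph{Separating $C$ from infinity.} Choose pairwise disjoint spokes at the vertices of $C$. Each of them meets $D$ only at its initial vertex. The closure of $\Omega$ in the sphere $\Pi\cup\{\infty\}$ is a closed disk, and removing the interior of $D$ leaves an annulus. The spokes cut this annulus into closed disks, one along each edge of $C$. Exactly one of them contains $\infty$. Let $e$ be the corresponding edge of $C$.

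The union $Q$ of $D$ and of the remaining disks is a compact disk in $\Pi$. Its boundary consists of $e$, the spokes at $e^-$ and $e^+$, and an arc of $\delta$. Thus $\partial Q$ avoids the interior of every full tile, and the interior of every edge other than $e$ with both ends in $V_J$. Each such tile or edge is either contained in $Q$ or has its interior disjoint from $Q$.

Let $K$ be the part of $\Gamma_J$ contained in $Q$. It is finite, and its only possible exits are $e^-$ and $e^+$.

\smallskip
\textbf{Step 2.} \emph{The edge $e$ is not ascending.} If it were, $K$ would have no cycle by Proposition \ref{prop:key}. Then $C\not\subset K$, so $C$ would have a descending edge $f\neq e$. The interior of $f$ lies in the interior of $Q$, so both full tiles adjacent to $f$ lie in $Q$. The two paths of Lemma \ref{lem:descending} would then give a cycle in $K$.

\smallskip
\textbf{Step 3.} \emph{The edge $e$ is not descending.} Suppose that it is, and let $p,p'$ be the two paths from $e^+$ to $e^-$ given by Lemma \ref{lem:descending}. One of the two full tiles adjacent to $e$ lies in $Q$, and the other has its interior outside $Q$. So we may assume that all the edges of $p$ belong to $K$ and that none of the edges of $p'$ does.

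Consider the circulation $z=p-p'$. Among the vertices of $p\cup p'$, the vertex $e^+$ is strictly the lowest and $e^-$ is strictly the highest. The first fact gives $\Phi z=z$ on the edges of $\Gamma_J$ at $e^+$. The second, with Lemma \ref{lem:balance}, gives $\Phi z=0$ on the edges of $\Gamma_J$ at $e^-$.

Let $y$ be equal to $\Phi z$ on $K$ and to zero elsewhere. Then $\partial y(e^+)=-1$ and $\partial y(e^-)=0$. At all other vertices $\partial y=0$ by Lemma \ref{lem:flow}. This contradicts $\sum_v\partial y(v)=0$.

\smallskip
Since both ends of $e$ are in $V_J$, Steps 2 and 3 exclude all the possibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
The inner bank of a periodic trajectory is the enclosed tree of Theorem \ref{thm:tree}. It is induced, because an edge joining two of its vertices is not crossed and is therefore enclosed.

Now let $\Omega$ be an unbounded side, and let $\widehat G$ be the subgraph of $\Lambda$ induced on the vertices of $G^\Omega$. Recall that $G^\Omega$ is connected. If $\delta$ is not periodic, then $\widehat G$ has no cycle by Lemma \ref{lem:enclose}. So $\widehat G=G^\Omega$, and this graph is a tree.

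Suppose that $\delta$ is periodic. The edges that border exactly one crossed tile form a nonempty finite graph with all degrees even. These edges are not crossed, and by Theorem \ref{thm:tree} they are not enclosed by $\delta$. So $G^\Omega$ has a cycle. It remains to show that $\widehat G$ does not have two distinct simple cycles. This also gives $\widehat G=G^\Omega$, since an additional edge would create a second one.

If two distinct simple cycles of $\widehat G$ share at least two vertices, their union contains three internally disjoint paths with the same ends. These paths bound two disks with disjoint interiors, and by Lemma \ref{lem:enclose} both contain $\delta$, which is impossible. If the cycles share at most one vertex, then they are nested, since both enclose $\delta$. A vertex of the outer cycle that is not on the inner one then has no spoke, which is also impossible.
\end{proof}

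\heading{Part II.-- The trees that occur}

\section{Classification of periodic trajectories.}\label{sec:list}

Define $\xi:V_J\to(0,L)$ as follows. If $n$ is odd, put $\xi:=h$. If $n$ is even, put $\xi:=h$ on the first class and $\xi:=L-h$ on the second. For even $n$, the rule \eqref{eq:edges} then reads the same for both classes. If $v\in V_J$ and $vv'$ is its edge of label $i$, then
\begin{equation}\label{eq:flip}
\begin{aligned}
&i\text{ odd}:&\quad vv'\in\Gamma_J&\iff \xi(v)<L-l_i,&\quad&\text{and then }\ \xi(v)+\xi(v')=L-l_i;\\
&i\text{ even}:&\quad vv'\in\Gamma_J&\iff \xi(v)>l_i,&\quad&\text{and then }\ \xi(v)+\xi(v')=L+l_i.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:list}]
\textbf{Step 1.} \emph{Every enclosed tree is in the list.} Let $K$ be an enclosed tree with $m_i$ edges of label $i$. It has $N=1+\sum m_i$ vertices, and by Remark \ref{rem:component} it is a component of some $\Gamma_J$.

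If $n$ is odd, number the vertices of $K$ in the order $\prec$. By \eqref{eq:edges}, the tails of the edges of label $i$ are the first $m_i$ vertices and their heads are the last $m_i$. By \eqref{eq:order} they are matched in increasing order. So $K$ is isomorphic to $R(\m)$.

If $n$ is even, number the vertices of $K$ by increasing $\xi$. In case of a tie, put the first class before the second, use $\prec$ within the first class, and use the reverse of $\prec$ within the second. By \eqref{eq:flip}, the ends of the edges of label $i$ are the first $2m_i$ vertices for odd $i$ and the last $2m_i$ for even $i$. These edges define an involution of the block that exchanges the classes, reverses $\xi$ and preserves $\prec$. It therefore reverses the numbering. Again $K$ is isomorphic to $R(\m)$.

\smallskip
\textbf{Step 2.} \emph{Every connected $R(\m)$ is a component of some $\Gamma_J$.} The graph $R=R(\m)$ is connected and has $N-1$ edges, so it is a tree. Put $\lambda_i:=N-m_i$ for odd $n$, and $\lambda_i:=N-2m_i$ for even $n$. Fix $0<\eta<1/(4N)$, and take the cyclic polygon with arcs $l_i:=\lambda_i+\eta$. The sum of the $\lambda_i$ is $(n-1)N+1$ or $(n-2)N+2$, so we may take $L:=N$.

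Since $R$ is a tree, there is a graph map $k\mapsto v_k$ from $R$ to $\Lambda$ that preserves labels, and directions if $n$ is odd. Place $J$ so that $v_1\in V_J$, that $|\xi(v_1)-\frac12|<\eta$, and that the endpoints of $J$ avoid the countable set $\phi(V)$.

With $\lambda_i$ in place of $l_i$ and $k-\frac12$ in place of $\xi$, the rules \eqref{eq:edges} and \eqref{eq:flip} give exactly the edges of $R$ at $k$. Suppose that $v_k\in V_J$ and that $\xi(v_k)$ differs from $k-\frac12$ by less than $\frac14$. The thresholds $l_i$ and $L-l_i$ are within $\eta<\frac14$ of the integers $\lambda_i$ and $N-\lambda_i$. So the edges of $\Gamma_J$ at $v_k$ are exactly the images of the edges of $R$ at $k$, and following one of them increases the error by at most $\eta$.

By induction on the distance from $1$ in $R$, all the $v_k$ are in $V_J$ and all the errors are less than $N\eta<\frac14$. In particular the $v_k$ are distinct, and the image $K$ of $R$ is a component of $\Gamma_J$ isomorphic to $R$.

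\smallskip
\textbf{Step 3.} \emph{This component is enclosed by a trajectory.} Take an edge $e\notin K$ with an end in $K$. It is not ascending. It is not descending either, since Lemma \ref{lem:descending} would then give a cycle in $K$. So its other end is outside $V_J$, and $\F(e)$ crosses the chord $\chi$ joining the endpoints of $J$.

The component of $\F^{-1}(\chi)$ that meets $e$ is a trajectory $\delta$. By Lemma \ref{lem:bank}, one of its banks is contained in $K$. This bank is finite, so $\delta$ is periodic. It has no cycle, so it is the inner bank by Theorem \ref{thm:density}. By Remark \ref{rem:component} it equals $K$.
\end{proof}

\begin{note}
For odd $n$, the graphs $R(\m)$ belong to the family used to study words of length $N$ with several periods, known as Fine--Wilf graphs; see \cite{Ra}.
\end{note}

\begin{proof}[Proof of Corollary \ref{cor:square}]
Identify the enclosed tree with $R(\m)$. Each of its vertices has one edge of label $i$ in $\Lambda$, and this edge either belongs to the tree or is crossed once. So the letter $i$ occurs $N-2m_i$ times, and the period is $2N+2$. The numbers of occurrences therefore determine $N$, $\m$ and the labelled tree. The code is read by walking around this tree, because the cyclic order of the labels is the same at all vertices. This proves point 1.

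The period is $2$ modulo $4$ if and only if $N$ is even. If $N$ is odd, each letter occurs an odd number of times, and the code is not a square.

If $N$ is even, each block is a union of pairs $\{2j-1,2j\}$. The involution $2j-1\leftrightarrow 2j$ then commutes with the reversal of each block, so it is an automorphism of the labelled tree. It fixes no vertex, and hence it reverses an edge. The half-turn about the midpoint of this edge is a symmetry of the labelled tiling, and it agrees with the involution on the tree. It therefore acts on the cyclic sequence of crossed edges as the shift by half of the period. So the code is a square.
\end{proof}

\begin{example}
Write $a,b,c,d$ for the labels $1,2,3,4$. The asymmetric trajectory shown in \cite[\S11.1]{PR1} has the code $cabcbabcbdbcabcbdbdb$, in which the letters occur $3,9,5,3$ times. So $N=9$ and $\m=(3,0,2,3)$. The graph $R(\m)$ is the path $7,6,1,4,3,2,5,8$ with labels $d,a,c,a,c,a,d$, together with an edge of label $d$ from $4$ to $9$. Walking around it gives back the code.
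\end{example}

\heading{Part III.-- Counterexamples and open questions}

\section{Limits of the tree property.}\label{sec:limits}

\subsection{Quadrilaterals that are not cyclic.}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For $1<t<\sqrt3$, let $P_t$ be the quadrilateral with vertices
\[
A=(-2,0),\qquad B=(-1,1/t),\qquad C=(1,t),\qquad D=(2,0).
\]
It is strictly convex. As $t\to1$ it tends to an isosceles trapezoid, which is cyclic. Put $q:=(t-1/t)/2$ and $r:=(t+1/t)/2$, so that
\begin{equation}\label{eq:qr}
1+q^2=r^2,\qquad t-q=r,\qquad 1+qt=rt,\qquad 1-q/t=r/t .
\end{equation}
The tiles $P_t$ and $-P_t$ share the side $AD$ and form a hexagon. Ten edges of the tiling leave this hexagon. For small $\varepsilon>0$, the points
\begin{align*}
X_1&=A+\frac{2q^2-r\varepsilon}{2r^2}\,(B-C), &
X_2&=B+\frac{r(t-\varepsilon)}{4}\,(A-D),\\
X_3&=B+(1-\varepsilon/t)\,(C-D), &
X_4&=C+(1-t\varepsilon)\,(B-A),\\
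X_5&=C+\frac{r(1/t-\varepsilon)}{4}\,(D-A), &
X_{k+5}&=-X_k
\end{align*}
lie in the interiors of these ten edges, in clockwise order, since all the coefficients are in $(0,1)$. Consecutive points lie on two sides of a common tile, and these ten tiles are distinct. So $X_1\dots X_{10}$ is a simple closed curve around the hexagon, see Figure \ref{fig:counter}.

Using \eqref{eq:qr}, one finds the following unit directions of motion.
\[
\begin{array}{c|c|c|c}
\text{point}&\text{direction of the edge}&\text{incoming}&\text{outgoing}\\ \hline
X_1&(1,q)&(-q,1)/r&(-q,1)/r\\
X_2&(1,0)&(-q,1)/r&(q,1)/r\\
X_3&(-1,t)&(q,1)/r&(1,0)\\
X_4&(t,1)&(1,0)&(-q,-1)/r\\
X_5&(1,0)&(-q,-1)/r&(q,-1)/r
\end{array}
\]
In each row, again by \eqref{eq:qr}, the component of the direction along the edge changes sign and the normal component is preserved. This is the refraction law. It holds at the other five points by symmetry.
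\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\clip (-4.5,-2.8) rectangle (4.5,2.8);
\fill[gray!25] (-2,0)--(-1,0.667)--(1,1.5)--(2,0)--(1,-0.667)--(-1,-1.5)--cycle;
\foreach \i in {-3,...,3}{\foreach \j in {-3,...,3}{
\draw[gray,shift={({3*\i+3*\j},{1.5*\i-0.667*\j})}] (-2,0)--(-1,0.667)--(1,1.5)--(2,0)--cycle;}}
\draw[red,thick] (-2.204,-0.085)--(-2.517,0.667)--(-1.933,2.067)--(1.85,2.067)--(1.614,1.5)--(2.204,0.085)--(2.517,-0.667)--(1.933,-2.067)--(-1.85,-2.067)--(-1.614,-1.5)--cycle;
\node at (-1.6,-0.22) {\scriptsize $A$};
\node at (-0.9,0.42) {\scriptsize $B$};
\node at (0.92,1.17) {\scriptsize $C$};
\node at (1.6,0.22) {\scriptsize $D$};
\end{tikzpicture}
\caption{\emph{A periodic trajectory around two tiles}, for $t=3/2$ and $\varepsilon=1/10$.}\label{fig:counter}
\end{figure}

\subsection{Tilings with two shapes of tiles.}
It is noted in \cite[\S11.2]{PR1} that folding alone does not imply the tree property. In fact, even folding all the vertices onto one circle is not enough. Consider the \textbf{double triangle tilings} listed in \cite{PR3}. They are made of alternating strips of two triangles that have a common base and equal angles opposite to it.

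\begin{proposition}
In the double triangle tiling with angles $(18^\circ,144^\circ,18^\circ)$ and $(18^\circ,81^\circ,81^\circ)$, some periodic trajectory encloses a tile.
\end{proposition}

\begin{proof}
Index the vertices by $(j,k)\in\Z^2$, so that the $k$-th strip consists of the triangles $(j,k)$, $(j+1,k)$, $(j,k+1)$ and of their half-turned copies. Scale the circumcircles to length $20$. The sides of this triangle, in the order of the listed vertices, cut off arcs $2,16,2$ for even $k$ and $2,9,9$ for odd $k$. The tiling then folds by the map $\phi:\Z^2\to\R/20\Z$ with $\phi(0,0)=0$ that increases by $2$ at each step in $j$, and decreases from $k$ to $k+1$ by $2$ for even $k$ and by $9$ for odd $k$.

The six vertices $(0,0),(1,0),(2,0),(1,1),(2,1),(3,1)$ span a connected graph and have $\phi\in\{0,2,4\}$. All their other neighbours have $\phi\in[6,18]$. So the preimage of the chord joining $-\frac12$ to $\frac92$ has a closed component surrounding these six vertices. It encloses the tile $(1,0),(2,0),(1,1)$.
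\end{proof}

\subsection{The Winding Conjecture.}
A different extension to all $n$ is proposed in \cite[Conjecture 5]{PR1}. Give a pair of consecutive letters $ij$ the weight $\pm1$ if $j\equiv i\pm1 \pmod n$, and the weight $0$ otherwise. The conjecture concerns the motion of the folded tile in its circumcircle. It predicts that the code of a stable periodic orbit has total weight $\pm d$, where $d=2n$ for odd $n$ and $d=n$ for even $n$.

This fails for every $n\geq5$. By Theorem \ref{thm:list} with $\m=(1,0,\dots,0)$, some periodic trajectory encloses a single edge. It persists under perturbation, since it is defined by finitely many strict inequalities on $\phi$. The vertices of $\Lambda$ have degree $d$, so its code has $2d-2$ letters. Read clockwise, the label increases by $2$ at two places and by $1$ at all the others. The total weight is $2d-4$, which exceeds $d$.

\subsection{Open questions.}
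For $n\geq5$, a stable periodic orbit of the folded tile need not close up in $\Pi$. Theorem \ref{thm:density} applies to the corresponding trajectory, but Theorem \ref{thm:list} does not describe its code. Is there a similar list for these orbits?

Which non-cyclic quadrilateral tilings have simple periodic trajectories, and can such trajectories enclose arbitrarily many tiles?

\begin{thebibliography}{99}

\bibitem{BDFI} P.~Baird-Smith, D.~Davis, E.~Fromm, S.~Iyer, \emph{Tiling billiards on triangle tilings, and interval exchange transformations}, arXiv:1809.07876.

\bibitem{BJJP} V.~Berth\'e, D.~Jamet, T.~Jolivet, X.~Proven\c{c}al, \emph{Critical connectedness of thin arithmetical discrete planes}, arXiv:1312.7820.

\bibitem{CR} A.~Clay, D.~Rolfsen, \emph{Ordered groups and topology}, Graduate Studies in Mathematics 176, American Mathematical Society, 2016.

\bibitem{DDRS} D.~Davis, K.~DiPietro, J.~Rustad, A.~St Laurent, \emph{Negative refraction and tiling billiards}, arXiv:1502.02053.

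\bibitem{DPV} E.~Domenjoud, X.~Proven\c{c}al, L.~Vuillon, \emph{Palindromic language of thin discrete planes}, Theoret. Comput. Sci. 624 (2016); hal-01262289.

\bibitem{HPR} P.~Hubert, O.~Paris-Romaskevich, \emph{Triangle tiling billiards and the exceptional family of their escaping trajectories: circumcenters and Rauzy gasket}, arXiv:1804.00181.

\bibitem{PR1} O.~Paris-Romaskevich, \emph{Trees and flowers on a billiard table}, arXiv:1907.01178 (July 2019).

\bibitem{PR2} O.~Paris-Romaskevich, \emph{Tiling billiards and Dynnikov's helicoid}, Tr. Mosk. Mat. Obs. 82 (2021), no.~1, 157--174; arXiv:2102.10201.

\bibitem{PR3} O.~Paris-Romaskevich, \emph{Tiling billiards}, in: B.~Albach et al., \emph{Open problems in billiards and quantitative symplectic geometry}, arXiv:2602.12896.

\bibitem{Ra} S.~A.~Rankin, \emph{Fine--Wilf graphs and the generalized Fine--Wilf theorem}, arXiv:0906.1780.

\end{thebibliography}

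\end{document}
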